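\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Area}{\mathrm{Area}_g}
\newcommand{\dvol}{\,\mathrm{dvol}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\sys}{sys}

\begin{document}

\title{A short proof of Ammann's spectral estimates on $2$-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ammann's two-sided bounds for the Dirac eigenvalues of
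a Riemannian 2-torus, with the original constants. Their core is an estimate for
the oscillation of the conformal factor. We obtain it by integrating one
inequality over the levels of the conformal factor. The only isoperimetric
input is the classical inequality in the plane.

The argument also applies when the total absolute curvature is exactly $4\pi$,
where the original bound becomes infinite.
\end{abstract}

{\bf Mathematics Subject Classification:}
Primary: 53C27, Secondary: 58J50, 35B45

\section{Introduction}

The spectrum of the Dirac operator can be computed for very few Riemannian
manifolds, and for all others one has to rely on estimates. The classical lower
bounds require positive scalar curvature, so they say nothing about the
2-dimensional torus $T^2$. Moreover, a positive lower bound on $T^2$ must depend
on the spin structure, since one of the four spin structures always has harmonic
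spinors. Friedrich \cite{Fr} determined the spectra of flat tori. For the three
other spin structures, Lott \cite{Lo} obtained a lower bound in each conformal
class, with a constant that is not explicit.

Ammann \cite{Am01} found explicit upper and lower bounds for all eigenvalues.
Write the metric as $g=e^{2u}g_0$ with $g_0$ flat. After normalization by the
area, the eigenvalues of the squared Dirac operators of $g$ and $g_0$ differ at
most by the factor $e^{2\osc u}$, where $\osc u=\max u-\min u$. This step is
easy. The real task is to bound $\osc u$ by the conformal class and by integral
norms of the Gaussian curvature $K_g$, and \cite[Theorem~9.1]{Am01} does this
whenever $\int|K_g|\dvol_g<4\pi$.

The proof in \cite{Am01} studies the level sets of $u$. It approximates $u$ by a
Morse function, introduces monotone rearrangements of $u$ and of $K_g$, and sorts
the levels by means of a proposition on fundamental groups. The hardest levels
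are those near the maximum. There the proof invokes Topping's isoperimetric
inequality for curved surfaces \cite{To}, estimates its curvature term in two
different ways, and matches the two results at an auxiliary level. An earlier
version of the estimate \cite[Theorem~3.1]{Am00} has a stronger hypothesis. Near
the maximum it works with the plane isoperimetric inequality, by a two-stage
argument that ends in a Gronwall-type comparison and loses a factor $p/(p-1)$
inside a logarithm.

The purpose of this article is to show that a much shorter argument suffices.
Let $V(t)$ and $A(t)$ be the areas of $\{u>t\}$ with respect to $g_0$ and $g$.
The upper levels are hard because one needs a lower bound for $e^{2t}V(t)$ in
terms of $A(t)$, whereas the obvious inequality $e^{2t}V(t)\le A(t)$ points the
other way. However, the defect is
\begin{equation}\label{defect}
  A(t)-e^{2t}V(t)=\int_t^{\max u}2e^{2\tau}V(\tau)\,d\tau ,
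\end{equation}
and the integrand is exactly the quantity that the flat isoperimetric inequality
bounds from above. So the flat inequality controls its own defect. This replaces
Topping's theorem and the auxiliary level. The remaining topology reduces to
counting modulo~2, and neither Morse functions nor rearrangements are needed.
The resulting bound is at least as good as Ammann's, and it stays finite for
$\int|K_g|\dvol_g=4\pi$ (Corollary~\ref{endpoint}).

Several ingredients are not ours. Combining the coarea formula, the
Cauchy--Schwarz inequality and an isoperimetric inequality is the standard method
of Talenti \cite{Ta}. Its use for $u$, the distinction of three kinds of levels,
and the treatment of the lower and middle levels are due to Ammann
\cite{Am00,Am01}, as is the reduction of the eigenvalue bounds to $\osc u$.
Integrating a level set inequality once, as we do by means of \eqref{defect}, is
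modelled on Bandle's proof of the Alexandrov--Bol inequality \cite{Ba}; see also
\cite{BC}. The isoperimetric profile of a flat torus is known \cite{HHM}, and we
prove the lower bound for it that we need.

Section~\ref{results} contains the statements and section~\ref{overview} a plan
of the proof, which is carried out in sections~\ref{spectra} to~\ref{proofs}.

Finally we mention two related articles. A shortened version of \cite{Am01} was
published as \cite{Am04}. Ammann and B\"ar \cite{AB} proved lower bounds of a
different kind, which involve distances on the surface in place of curvature.

\section{Main results}\label{results}

We first fix the notation. By uniformization, every Riemannian 2-torus can be
written as $T^2=\mR^2/\Gamma$ with a metric
$$g=e^{2u}g_0,$$
where $u$ is smooth, $g_0$ is the Euclidean metric and $\area(T^2,g_0)=1$. Let
$\Gamma^*$ be the dual lattice and let $\sigma_1$ be the length of a shortest
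non-zero vector of $\Gamma$.

Spin structures correspond to homomorphisms $\chi:\Gamma\to\{\pm1\}$. The spinors
of $(T^2,g_0,\chi)$ are the maps $\varphi:\mR^2\to\mC^2$ with
$\varphi(x+\beta)=\chi(\beta)\varphi(x)$ for all $\beta\in\Gamma$. A vector
$\alpha\in\frac12\Gamma^*$ \emph{represents} $\chi$ if
$\chi(\beta)=(-1)^{2\alpha(\beta)}$ for all $\beta\in\Gamma$.

We fix $p\in\,]1,\infty[$ and put $q:=p/(p-1)$ and $\Area:=\area(T^2,g)$. The
curvature enters through the scale invariant quantities
$$\cK_1:=\|K_g\|_{L^1(T^2,g)},\qquad
  \cK_p:=\|K_g\|_{L^p(T^2,g)}\,\Area^{1/q}.$$
H\"older's inequality gives $\cK_1\le\cK_p$. For $0<\cK_1<4\pi$ we set
\begin{multline*}
\cS(\cK_1,\cK_p,p,\cV):=q\left[\frac{\cK_p}{4\pi}
 +\frac12\left|\log\Bigl(1-\frac{\cK_1}{4\pi}\Bigr)\right|\right.\\
 \left.+\frac{\cK_1}{8\pi-2\cK_1}\log\frac{2\cK_p}{\cK_1}\right]
 +\frac{\cK_1\cV}{8},
\end{multline*}
and for $\cK_1=0$ we set $\cS:=0$.

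\begin{theorem}[{Ammann \cite[Theorem~2.1]{Am01}}]\label{main}
Let $\alpha$ represent the spin structure $\chi$, and list the lengths of the
vectors in $\Gamma^*+\alpha$, with multiplicities, as $\ell_0\le\ell_1\le\dots$.
Then the eigenvalues $\mu_1\le\mu_2\le\dots$ of the square of the Dirac operator
of $(T^2,g,\chi)$ satisfy
\begin{equation}\label{eigen}
 e^{-2\osc u}\,4\pi^2\,\ell_{\lfloor (i-1)/2\rfloor}^2\;\le\;\mu_i\,\Area\;\le\;
 e^{2\osc u}\,4\pi^2\,\ell_{\lfloor (i-1)/2\rfloor}^2 .
\end{equation}
If $\cK_1<4\pi$, then moreover
\begin{equation}\label{oscS}
 \osc u\le\cS\bigl(\cK_1,\cK_p,p,\sigma_1^{-2}\bigr).
\end{equation}
\end{theorem}

We deduce \eqref{oscS} from a statement that is more general and easier to write
down.

\begin{definition}
A \emph{curvature majorant} for $g$ is a continuous function
$\theta:[0,1]\to[0,1]$ with $\theta(0)=0$ such that every open set
$X\subset T^2$ satisfies
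$$\left|\int_XK_g\dvol_g\right|\le2\pi\,\theta\Bigl(\frac{\area(X,g)}{\Area}\Bigr).$$
We write $\Theta(s):=\int_0^s\theta$. Note that $\Theta(s)<s$ for $s>0$.
\end{definition}

\begin{theorem}\label{general}
If $\theta$ is a curvature majorant for $g$, then
$$\osc u\le\frac12\int_0^1\frac{\theta(s)}{s-\Theta(s)}\,ds
 +\frac12\int_0^1\frac{\theta(s)}{s}\,ds+\frac{\cK_1}{8\sigma_1^2}.$$
\end{theorem}

The function $\cS$ tends to infinity as $\cK_1\to4\pi$. Theorem~\ref{general}
shows that $\osc u$ does not.

\begin{corollary}\label{endpoint}
If $\cK_1\le4\pi$, then
$$\osc u\le\frac{q+1}{2}\left[\log(q+1)+\Bigl(\frac{\cK_p}{2\pi}\Bigr)^{q}\right]
 +\frac{q\,\cK_p}{4\pi}+\frac{\cK_1}{8\sigma_1^2}.$$
\end{corollary}

\begin{remark}
The number $4\pi$ cannot be increased. For every $\varepsilon>0$, the second
example in \cite[section~9]{Am01} gives metrics in one conformal class with
$\cK_1\le4\pi+\varepsilon$, bounded $\cK_p$ and unbounded $\osc u$.
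\end{remark}

\section{Overview}\label{overview}

The proof has four steps.
\begin{enumerate}[(a)]
\item The min-max principle gives \eqref{eigen} (section~\ref{spectra}).
\item The plane isoperimetric inequality gives one on the flat torus
(section~\ref{isosection}).
\item Applied to the sets $\{u\ge t\}$, it yields an inequality whose integral
over $t$ is Theorem~\ref{general} (section~\ref{oscsection}).
\item Inserting explicit majorants gives \eqref{oscS} and
Corollary~\ref{endpoint} (section~\ref{proofs}).
\end{enumerate}
For \eqref{oscS} we use, besides calculus, only Sard's theorem, the coarea
formula, and the Jordan curve theorem and isoperimetric inequality for smooth
curves in $\mR^2$. Lengths, areas, norms and integrals refer to $g_0$ unless $g$
is indicated. The Laplacian is $\Delta=-\partial_1^2-\partial_2^2$, so that
\begin{equation}\label{gauss}
 \Delta u=e^{2u}K_g .
\end{equation}

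\section{Comparison with the flat spectrum}\label{spectra}

Let $D$ and $D_0$ be the Dirac operators of $g$ and $g_0$ for the spin structure
$\chi$. We use their conformal covariance \cite{Hi}: the two spinor bundles can be
identified, isometrically on each fibre, in such a way that
$D\psi=e^{-3u/2}D_0(e^{u/2}\psi)$.

\begin{proposition}\label{compare}
The inequalities \eqref{eigen} hold for every metric $g=e^{2u}g_0$.
\end{proposition}

\begin{proof}
The operator $D_0^2$ acts as $\Delta$ on each component of a spinor. Let
$e_1,e_2$ be the standard basis of $\mC^2$. The spinors $e^{2\pi i\xi(x)}e_j$ with
$\xi\in\Gamma^*+\alpha$ and $j=1,2$ form an orthonormal basis of eigenspinors,
with eigenvalues $4\pi^2|\xi|^2$ (compare \cite{Fr}). Hence the $i$-th eigenvalue
of $D_0^2$ is $\mu_i^0=4\pi^2\ell_{\lfloor(i-1)/2\rfloor}^2$.

With $\varphi=e^{u/2}\psi$, the Rayleigh quotient of $D^2$ is
$$\frac{\int|D\psi|^2\dvol_g}{\int|\psi|^2\dvol_g}
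 =\frac{\int e^{-u}|D_0\varphi|^2}{\int e^{u}|\varphi|^2}.$$
The min-max principle gives
$e^{-2\max u}\mu_i^0\le\mu_i\le e^{-2\min u}\mu_i^0$. Now multiply by
$e^{2\min u}\le\Area\le e^{2\max u}$.
\end{proof}

\section{Isoperimetry on flat 2-tori}\label{isosection}

\begin{lemma}\label{iso}
Let $X\subset\mR^2/\Gamma$ be a compact subsurface with smooth boundary, not
necessarily connected. If $X$ has area $V$ and $\partial X$ has length $P$, then
$$P^2\ge\min\bigl\{4\pi V,\;4\pi(1-V),\;4\sigma_1^2\bigr\}.$$
\end{lemma}

\begin{proof}
The classes of the oriented boundary circles $c_1,\dots,c_k$ add up to zero in
$H_1(T^2,\mZ)=\Gamma$. If one of them is non-zero, then so is a second one, and
$P\ge2\sigma_1$.

Otherwise each $c_j$ lifts to a simple closed curve in $\mR^2$, which encloses a
bounded domain $B_j$. For $x\in T^2$ let $N(x)$ be the number of pairs $(j,y)$
such that $y\in B_j$ lies over $x$. The plane isoperimetric inequality gives
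$$\int_{T^2}N=\sum_j\area(B_j)\le\sum_j\frac{\length(c_j)^2}{4\pi}
  \le\frac{P^2}{4\pi}.$$
Both $N$ and the indicator function $1_X$ are locally constant off $\partial X$
and jump by $\pm1$ across $\partial X$. So $N+1_X$ has the same parity everywhere
off $\partial X$. Therefore $N$ is odd, and hence at least $1$, either on the whole
interior of $X$ or on the whole complement of $X$. Thus
$\int N\ge\min\{V,1-V\}$.
\end{proof}

\section{Bounding the conformal scaling function}\label{oscsection}

\begin{proof}[Proof of Theorem~\ref{general}]
The statement is invariant under rescaling of $g$, so let $\Area=1$. We may assume
that $u$ is not constant. Put
$$V(t):=\area(\{u>t\},g_0),\qquad A(t):=\area(\{u>t\},g).$$
The regular values of $u$ form an open set $R\subset\,]\min u,\max u[$, which has
full measure by Sard's theorem. By the coarea formula, $V$ and $A$ are smooth on
$R$, with
$$V'(t)=-\int_{\{u=t\}}\frac1{|du|},\qquad A'(t)=e^{2t}V'(t).$$
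Both functions are strictly decreasing on $[\min u,\max u]$. Substitution on each
component of $R$ therefore gives $\int_R|V'|\le1$ and
\begin{equation}\label{subst}
 \int_{R\,\cap\,]t,\infty[}f(A)\,|A'|\le\int_0^{A(t)}f(s)\,ds
\end{equation}
for every $t$ and every measurable $f\ge0$.

Let $t\in R$. By \eqref{gauss} and the divergence theorem,
$$F(t):=\int_{\{u=t\}}|du|=\int_{\{u>t\}}K_g\dvol_g=-\int_{\{u<t\}}K_g\dvol_g .$$
So $F$ is bounded above by each of $2\pi\theta(A)$, $2\pi\theta(1-A)$ and
$\cK_1/2$. The Cauchy--Schwarz inequality gives
$\length(\{u=t\})^2\le F\,|V'|$, and Lemma~\ref{iso} yields
\begin{equation}\label{level}
 \min\bigl\{4\pi V,\;4\pi(1-V),\;4\sigma_1^2\bigr\}\le F\,|V'|
 \qquad\text{on }R .
\end{equation}
We claim that
\begin{equation}\label{key}
 1\le\frac{\theta(A)\,|A'|}{2\,(A-\Theta(A))}
   +\frac{\theta(1-A)\,|A'|}{2\,(1-A)}
   +\frac{\cK_1\,|V'|}{8\sigma_1^2}\qquad\text{on }R .
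\end{equation}
In fact, if the minimum in \eqref{level} is attained at $t$ by its $k$-th entry,
then the $k$-th summand in \eqref{key} is already at least $1$.
\begin{enumerate}[(i)]
\item Suppose that the minimum is $4\pi V$. As $V$ decreases, the same is true at
every regular value $\tau\ge t$. For all these $\tau$, \eqref{level} gives
$$2e^{2\tau}V(\tau)\le\theta(A(\tau))\,|A'(\tau)| .$$
By Fubini's theorem and \eqref{subst},
$$A(t)-e^{2t}V(t)=\int_{\{u>t\}}\bigl(e^{2u}-e^{2t}\bigr)
 =\int_t^{\max u}2e^{2\tau}V(\tau)\,d\tau\le\Theta(A(t)).$$
Hence $2\,(A-\Theta(A))\le2e^{2t}V\le\theta(A)\,|A'|$ at $t$.

\item Suppose that the minimum is $4\pi(1-V)$. Since $e^{2u}\le e^{2t}$ on
$\{u\le t\}$, we get
$2\,(1-A)\le2e^{2t}(1-V)\le\theta(1-A)\,|A'|$.

\item Suppose that the minimum is $4\sigma_1^2$. Then
$8\sigma_1^2\le\cK_1|V'|$.
\end{enumerate}
This proves \eqref{key}. Now integrate \eqref{key} over $R$. The left hand side
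gives $\osc u$. By \eqref{subst} and $\int_R|V'|\le1$, the three summands give at
most the three terms in the theorem.
\end{proof}

\section{Proof of the main results}\label{proofs}

If $\cK_1=0$, then $u$ is harmonic and hence constant. So let $\cK_1>0$ and put
$$a:=\frac{\cK_1}{4\pi},\qquad b:=\frac{\cK_p}{2\pi}\ge2a .$$
By \eqref{gauss} we have $\int_{T^2}K_g\dvol_g=0$, so the positive and the negative
part of $K_g$ each have integral $2\pi a$. Together with H\"older's inequality
this shows that, for every open set $X$,
\begin{equation}\label{holder}
 \left|\int_XK_g\dvol_g\right|\le2\pi\min\bigl\{a,\,b\,s^{1/q}\bigr\},
 \qquad s=\frac{\area(X,g)}{\Area}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
The inequalities \eqref{eigen} are Proposition~\ref{compare}. Assume $a<1$. By
\eqref{holder}, $\theta(s):=\min\{a,bs^{1/q}\}$ is a curvature majorant, and
\begin{equation}\label{second}
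 \frac12\int_0^1\frac{\theta(s)}s\,ds\le\frac{qb}2=\frac{q\,\cK_p}{4\pi}.
\end{equation}
As $\theta$ is non-decreasing, $\Theta(s)\le s\,\theta(s)$. For
$s<s_0:=(a/b)^q$ we have $ds/s=q\,d\theta/\theta$, and for $s\ge s_0$ we have
$\theta=a$. Hence
\begin{align*}
 \frac12\int_0^1\frac{\theta(s)}{s-\Theta(s)}\,ds
 &\le\frac12\int_0^1\frac{\theta(s)}{1-\theta(s)}\,\frac{ds}s
  =\frac q2\int_0^a\frac{d\theta}{1-\theta}+\frac{a}{2(1-a)}\log\frac1{s_0}\\
 &=\frac q2\left|\log\Bigl(1-\frac{\cK_1}{4\pi}\Bigr)\right|
  +\frac{q\,\cK_1}{8\pi-2\cK_1}\log\frac{2\cK_p}{\cK_1}.
\end{align*}
Adding these two bounds and $\cK_1/(8\sigma_1^2)$ gives exactly
$\cS(\cK_1,\cK_p,p,\sigma_1^{-2})$. So \eqref{oscS} follows from
Theorem~\ref{general}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{endpoint}]
Now $a\le1$, so $\theta(s):=\min\{1,bs^{1/q}\}$ is a curvature majorant, and
\eqref{second} still holds. Put $s_1:=\min\{1,b^{-q}\}$. On $]0,s_1]$ we have
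$\Theta(s)=\frac q{q+1}\,s\,\theta(s)$. If $s_1<1$, then on $[s_1,1]$ we have
$\theta=1$ and $s-\Theta(s)=b^{-q}/(q+1)$. Thus
\begin{align*}
 \int_0^1\frac{\theta(s)}{s-\Theta(s)}\,ds
 &\le\int_0^1\frac{q\,d\theta}{1-\frac q{q+1}\theta}+(q+1)\,b^q\\
 &=(q+1)\bigl(\log(q+1)+b^q\bigr),
\end{align*}
and Theorem~\ref{general} gives the claim.
\end{proof}

\begin{remark}
Two variants stated in \cite{Am01} follow at once.

First, $\sigma_1^{-2}$ may be replaced in \eqref{oscS} by $\Area/\sys(g)^2$, where
$\sys(g)$ is the least $g$-length of a non-contractible loop
\cite[Theorem~9.1(b)]{Am01}. This is Loewner's averaging argument. Take
$\beta\in\Gamma$ of length $\sigma_1$ and average the $g$-lengths of the loops
$\tau\mapsto x+\tau\beta$, $0\le\tau\le1$, over $x\in T^2$. One obtains
$\sys(g)\le\sigma_1\int e^u\le\sigma_1\Area^{1/2}$.

Second, the Rayleigh quotient of the Laplacian of $g$ on functions is
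$\int|df|^2\big/\int e^{2u}|f|^2$. So the proof of Proposition~\ref{compare} shows
that its eigenvalues $\lambda_0\le\lambda_1\le\dots$ satisfy
$$e^{-2\osc u}\,4\pi^2\ell_i^2\le\lambda_i\,\Area\le e^{2\osc u}\,4\pi^2\ell_i^2,$$
where the $\ell_i$ are taken for $\alpha=0$. Together with \eqref{oscS} this is
\cite[Theorem~2.5]{Am01}.
\end{remark}

\end{document}
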